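\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\sd}{\mathbin{\Delta}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}

\title[Forbidden Seidel minors]{Forbidden Seidel Minors for Permutation Graphs\\ and Their Apex Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Limouzy characterized permutation graphs by an infinite list of forbidden Seidel minors. We strengthen this characterization in two directions. First, we determine the exact list, and we show that it shrinks to five graphs once complementation and one local contraction are allowed.

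The main contribution is an extension to the graphs which become permutation graphs after Seidel complementations and at most $k$ vertex deletions. For every $k$, the forbidden Seidel minors of this class have rank-width $O(k^3)$, and they are generated by a finite grammar computable from $k$. Some of them have rank-width $\Omega(k)$. The proof is algorithmic. It shows that deleting $k$ vertices to obtain a permutation graph is fixed-parameter tractable, a question left open by Bo\.zyk, Derbisz, Krawczyk, Novotn\'a and Okrasa.
\end{abstract}

\maketitle

\section{Introduction}

Local operations often turn a long list of forbidden induced subgraphs into a short list of obstructions. The model is Kuratowski's theorem on planar graphs. Another example is Bouchet's description of circle graphs by three vertex-minors \cite{Bouchet}.

For permutation graphs, the forbidden induced subgraphs were found by Gallai \cite{Gallai}. Limouzy \cite{Limouzy} introduced Seidel complementation, a relative of Seidel's switching \cite{Seidel}, and proved that it preserves permutation graphs. His main theorem reduces Gallai's list to a few small graphs and four infinite families of forbidden Seidel minors. A finite test can be obtained from Bouchet's theorem by adding a universal vertex, but the operations involved do not preserve permutation graphs.

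In the planar case much more is known than Kuratowski's theorem. For every $k$, the obstructions to being planar after $k$ vertex deletions can be computed \cite{AGK}, and the $k$ vertices can be found in time $f(k)n^{O(1)}$ \cite{MS}. To our knowledge, no such results were available for permutation graphs. Bo\.zyk et al.\ \cite{Bozyk} record the fixed-parameter tractability of the deletion problem as open. They solve it for \emph{bipartite} permutation graphs, where a polynomial kernel is also known \cite{Derbisz}. For perfect graphs the problem is W[2]-hard \cite{Heggernes}.

We first sharpen Limouzy's theorem itself. Up to Seidel equivalence and complementation, the forbidden Seidel minors are exactly
\[
C_5,\quad C_7,\quad XF_1^3,\quad XF_6^2,\quad C_{2n}\ (n\geqslant3),\quad XF_5^{2n+3}\ (n\geqslant0).
\]
This amends the list announced in \cite{Limouzy}; see Remark~\ref{rem:amend}. We then show that a contraction called \emph{folding} preserves permutation graphs. With folding and complementation, five obstructions suffice: $C_5$, $C_6$, $XF_1^3$, $XF_6^2$ and $XF_5^3$. This part builds on Gallai's list and on Limouzy's reductions.

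The main result concerns the class $\cP_k$ of graphs that can be made permutation graphs by Seidel complementations and at most $k$ vertex deletions. Limouzy's theorem is about $\cP_0$. We prove that every forbidden Seidel minor of $\cP_k$ has rank-width $O(k^3)$, although permutation graphs themselves have unbounded rank-width \cite{GR,OS}. The same bound holds for the minimal forbidden induced subgraphs when only deletions are allowed. Two consequences follow: a computable finite description of the forbidden Seidel minors for every $k$, and an $f(k)n^{O(1)}$ algorithm for vertex deletion to permutation graphs.

The proof finds an irrelevant vertex in the sense of Robertson and Seymour \cite{RS}. The overall plan of the algorithm is that of Marx and Schlotter \cite{MS}. The closest result for dense graphs is due to Barabash, Geelen, McCarty, McFarland and Wollan \cite{BGMMW}. In an apex circle graph of large rank-width, they find a vertex whose removal preserves a \emph{fixed} apex-vertex-minor. Our obstructions are induced and have unbounded size, so we need a different argument. It compares two representations through the modular decomposition.

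Section~\ref{sec:def} fixes the notation and relates Seidel minors to switching. Section~\ref{sec:md} proves the irrelevant vertex theorem. Section~\ref{sec:perm} treats the obstructions and ends with the main theorem. Section~\ref{sec:alg} gives the algorithm.

\section{Definitions and notations}\label{sec:def}

Graphs are finite and simple, except for one auxiliary multigraph. We write $\overline G$ for the complement of $G$, $N_A(v)$ for $N(v)\cap A$, and $A\sd B$ for the symmetric difference. A \emph{hole} is a cycle $C_m$ with $m\geqslant5$.

\begin{definition}[Permutation graph]
A \emph{representation} of a graph is a pair $(<_1,<_2)$ of linear orders of its vertices such that two vertices are adjacent exactly when the orders disagree on them. A graph with a representation is a \emph{permutation graph}. A set $X$ is a \emph{deletion set} of $G$ if $G-X$ is a permutation graph.
\end{definition}

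A graph is a permutation graph if and only if it and its complement have transitive orientations \cite{PLE}. A representation can be found in polynomial time \cite{McS}.

\begin{definition}[Seidel minor \cite{Limouzy}]
The \emph{Seidel complement} $G*v$ arises from $G$ by exchanging edges and non-edges between $N(v)$ and $V(G)\setminus(N(v)\cup\{v\})$. Graphs related by such operations, up to isomorphism, are \emph{Seidel equivalent}. A \emph{Seidel minor} is obtained by Seidel complementations and vertex deletions.
\end{definition}

These operations commute with complementation.

\begin{theorem}[Limouzy \cite{Limouzy}]\label{th:closed}
Every Seidel minor of a permutation graph is a permutation graph.
\end{theorem}

We use the classical language of switching \cite{Seidel}. To \emph{switch} a graph $F$ at a set $A$ is to exchange edges and non-edges between $A$ and $V(F)\setminus A$. For $z\in V(F)$, exactly one switching of $F$ has $z$ isolated, namely the switching at $N(z)$. Let $F_z$ be this graph with $z$ deleted. Let $G^+$ be $G$ with a new isolated vertex $\infty$, so that $G=(G^+)_\infty$.

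\begin{proposition}\label{prop:switch}
Up to isomorphism, the graphs Seidel equivalent to $F_z$ are the graphs $F_y$ with $y\in V(F)$. The Seidel minors of $F_z$ are the graphs $(F-X)_y=F_y-X$ with $y\notin X$. In particular, every Seidel minor of $G$ is isomorphic to an induced subgraph of $G$ or of some $G*v$.
\end{proposition}

\begin{proof}
We may assume that $z$ is isolated in $F$. For $v\ne z$, switching at $N(v)$ isolates $v$, joins $z$ to $N(v)$, and complements the pairs between $N(v)$ and the remaining vertices. Hence $F_v\cong F_z*v$, with $z$ in the role of $v$. Finally, switching commutes with vertex deletion.
\end{proof}

Call $F$ \emph{toric} if every $F_z$ is a permutation graph. By Theorem~\ref{th:closed} it suffices to check one vertex $z$. Permutation graphs are toric, since $G_z=(G^+-\infty)_z$ is a Seidel minor of $G$. Toric graphs are closed under switching and vertex deletion.

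\begin{definition}[Apex classes]
Let $\cA_k$ be the class of graphs with a deletion set of size at most $k$. Let $\cP_k$ be the class of graphs Seidel equivalent to a member of $\cA_k$. Let $\cF_k$ be the set of \emph{forbidden Seidel minors} of $\cP_k$: the graphs outside $\cP_k$ all of whose Seidel minors with fewer vertices are in $\cP_k$.
\end{definition}

By Proposition~\ref{prop:switch},
\begin{equation}\label{eq:Pk}
F_z\in\cP_k\iff F-X\text{ is toric for some $X$ with }|X|\leqslant k .
\end{equation}
Thus $\cP_k$ is closed under Seidel minors, and a graph is in $\cP_k$ if and only if it has no Seidel minor in $\cF_k$.

\begin{definition}[Rank-width \cite{OS}]
The \emph{cut-rank} of $A\subseteq V(G)$ is the rank over $GF(2)$ of the adjacency matrix between $A$ and $V(G)\setminus A$. A \emph{rank-decomposition} splits $V(G)$ into two non-empty sets, and continues recursively down to singletons. Its \emph{width} is the largest cut-rank of a set that occurs. The \emph{rank-width} is the least possible width.
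\end{definition}

Deleting a vertex lowers the rank-width by at most $1$. A Seidel complementation adds a matrix of rank at most $2$ to the adjacency matrix, so it changes the rank-width by at most $2$.

\section{Modular decomposition and irrelevant vertices}\label{sec:md}

\begin{definition}[Irrelevant vertex]
A vertex $v$ of $G$ is \emph{$k$-irrelevant} if the following holds for every $X\subseteq V(G)\setminus\{v\}$ with $|X|\leqslant k$: if $X\cup\{v\}$ is a deletion set, then so is $X$.
\end{definition}

We show that a graph with a small deletion set and large rank-width has many irrelevant vertices. No list of obstructions is used in this section.

\subsection{Modular decomposition}

A \emph{module} is a set $M$ of vertices such that each vertex outside $M$ is adjacent to all or none of $M$. A non-empty module is \emph{strong} if every module that meets it contains it or is contained in it. The \emph{children} of a strong module are the maximal strong modules properly contained in it. A graph is \emph{prime} if it has at least four vertices and only trivial modules.

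\begin{theorem}[Gallai \cite{Gallai}]\label{th:md}
Let $M$ be a strong module of $H$ with $|M|\geqslant2$. Its children partition $M$, and one of the following holds:
\begin{enumerate}
\item[(a)] they are the components of $H[M]$;
\item[(b)] they are the components of $\overline{H[M]}$;
\item[(c)] they are the maximal proper modules of $H[M]$, and choosing one vertex in each gives a prime graph.
\end{enumerate}
The representation of a prime permutation graph is unique, up to exchanging the two orders and reversing both.
\end{theorem}

A \emph{block} of a representation is a set which is an interval of both orders. Every block is a module. The following partial converse is well known.

\begin{lemma}\label{lem:block}
Every strong module is a block of every representation.
\end{lemma}

\begin{proof}
By induction, it suffices to treat a child $C$ of a strong module $M$ which is a block. A vertex $u\notin C$ lying between $a,b\in C$ in one order lies between them in the other, because it is adjacent to both or to neither. Moreover, $u$ is adjacent to them if and only if $ab$ is an edge. So the smallest interval $\widehat C\subseteq M$ containing $C$ is the same in both orders, and it is a module.

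Suppose that $u\in\widehat C\setminus C$. In case (a), no edge joins the parts of $C$ before and after $u$, although $H[C]$ is connected. Case (b) is symmetric. In case (c) we have $\widehat C=M$, so the $<_1$-first and $<_1$-last vertices of $M$ lie in $C$. Then all or none of $M\setminus C$ is adjacent to $C$, which contradicts primality.
\end{proof}

\subsection{Well-linked sets}

For the rest of the section, put $\ell=k+1$ and $w=12000\,\ell^3$. Fix a graph $G$ with a deletion set $S$ of size at most $\ell$. Put $H=G-S$ and $V=V(H)$, and fix a representation $(<_1,<_2)$ of $H$. An \emph{$i$-interval} is a possibly empty interval of $(V,<_i)$.

Each order defines a path on $V$ by joining consecutive vertices. Let $\Gamma$ be the multigraph formed by these two paths; it is used in permutation pattern matching \cite{AR}. Its degrees are at most $4$. Let $d(A)$ be the number of edges of $\Gamma$ leaving $A$. A set $W\subseteq V$ is \emph{well-linked} if
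\[
\min(|W\cap A|,\,|W\setminus A|)\leqslant d(A)\qquad\text{for all }A\subseteq V .
\]
The next lemma adapts a standard decomposition argument \cite{RS,OS}.

\begin{lemma}\label{lem:linked}
In time $2^{w}|V(G)|^{O(1)}$ one can find a well-linked set of size $w$, or a rank-decomposition of $G$ of width at most $2w+4+\ell$.
\end{lemma}

\begin{proof}
We split $V$ recursively, keeping $d(A)\leqslant4w+4$ for every set $A$ produced. Let $|A|\geqslant2$. If $d(A)\leqslant4w$, split off any vertex. Otherwise choose a set $W$ of $w$ vertices of $A$, each with a $\Gamma$-neighbor outside $A$. One minimum cut computation for each bipartition of $W$ decides whether $W$ is well-linked. If it is, we stop. If not, we obtain $B$ with $d(B)<\min(|W\cap B|,|W\setminus B|)$. Then
\[
d(A\cap B)\leqslant d(A)-|W\setminus B|+d(B)<d(A),
\]
and likewise $d(A\setminus B)<d(A)$. Both sets meet $W$, and we split $A$ into them.

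Suppose that the splitting reaches singletons, and let $A$ be a set produced. Over $GF(2)$, the adjacency matrix between $A$ and $V\setminus A$ is the sum of the indicator matrices of $b<_1a$ and $b<_2a$, where $a\in A$ and $b\in V\setminus A$. In the $i$-th matrix, vertices in the same maximal $i$-interval contained in $A$ have equal rows. The two orders together have at most $d(A)/2+2$ such intervals. So $A$ has cut-rank at most $2w+4$ in $H$, and at most $2w+4+\ell$ in $G$. To decompose $G$, first split off the vertices of $S$ one at a time.
\end{proof}

\subsection{Boxes and positions}

Fix a well-linked set $W$ of size $w$. The \emph{weight} of $A\subseteq V$ is $\mu(A)=|A\cap W|$. The \emph{$i$-level} of $u\in V$ is
\[
\lambda_i(u)=|\{x\in W: x\leqslant_i u\}| .
\]
The map $\lambda_i$ is injective on $W$. On an $i$-interval $I$, its values differ by at most $\mu(I)$.

\begin{definition}[Box]
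A \emph{box} is a set $K=I_1\cup I_2$, where $I_i$ is an $i$-interval and $|I_1\sd I_2|\leqslant\ell$. It is \emph{light} if $\mu(K)\leqslant6\ell$, and \emph{heavy} if $\mu(V\setminus K)\leqslant6\ell$. An \emph{exceptional set} is a subset of $V$ of the form
\[
Y\cup K\cup K'\cup(V\setminus K''),
\]
where $|Y|\leqslant\ell$, the boxes $K,K'$ are light, and the box $K''$ is heavy.
\end{definition}

\begin{lemma}\label{lem:box}
Every box is light or heavy. Every exceptional set $B$ satisfies $d(B)\leqslant22\ell$, $\mu(B)\leqslant19\ell$, and $|\lambda_i(B)|\leqslant26\ell$ for $i=1,2$.
\end{lemma}

\begin{proof}
An edge of the $i$-th path leaving a box $K=I_1\cup I_2$ either leaves $I_i$ or has an end in $K\setminus I_i$. Hence $d(K)\leqslant4+2\ell\leqslant6\ell$, and the first assertion follows because $W$ is well-linked. Summing over the four parts of $B$ bounds $d(B)$ and $\mu(B)$.

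A light box consists of an $i$-interval of weight at most $6\ell$ and at most $\ell$ other vertices, so it has at most $7\ell+1$ different $i$-levels. The complement of a heavy box lies in two $i$-intervals of total weight at most $7\ell$, so it has at most $7\ell+2$. Thus $|\lambda_i(B)|\leqslant22\ell+4\leqslant26\ell$.
\end{proof}

\begin{definition}[Position]
A \emph{position} is a pair $P=(P_1,P_2)$, where $P_i$ is an initial segment of $(V,<_i)$. It \emph{fits} a vertex $s\in S$ if the set
\[
D(s,P)=N_V(s)\sd P_1\sd P_2
\]
is contained in an exceptional set.
\end{definition}

A vertex inserted just after $P_1$ in the first order, and just after $P_2$ in the second, has neighborhood $P_1\sd P_2$. So $D(s,P)$ is the set of errors made by inserting $s$ there. Any two positions that fit $s$ are close in the following sense.

\begin{lemma}\label{lem:close}
Let $P$ and $P'$ fit $s$, and put $I_i=P_i\sd P_i'$. Then $\mu(I_i)\leqslant48\ell$ for both $i$, or $\mu(V\setminus I_i)\leqslant86\ell$ for both $i$.
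\end{lemma}

\begin{proof}
The set $I_1\sd I_2=D(s,P)\sd D(s,P')$ lies in a union $B$ of two exceptional sets. Put $A=I_1\cup B=I_2\cup B$. An edge of the $i$-th path leaving $A$ leaves $B$ or the $i$-interval $I_i$. Hence $d(A)\leqslant44\ell+4\leqslant48\ell$, and so $A$ or $V\setminus A$ has weight at most $48\ell$. Since $\mu(B)\leqslant38\ell$, the lemma follows.
\end{proof}

\subsection{Irrelevant vertices}

For each $s\in S$ that some position fits, fix one such position $P^s$. Let $Z$ consist of:
\begin{itemize}
\item the first and the last vertex of each order;
\item all the sets $D(s,P^s)$;
\item the $<_i$-last $\ell+1$ vertices of each $P_i^s$, or all of $P_i^s$ if it is smaller.
\end{itemize}
Call $v\in W$ \emph{remote} if $|\lambda_i(v)-\lambda_i(z)|>86\ell$ for all $z\in Z$ and both $i$.

\begin{lemma}\label{lem:count}
There are more than $k$ remote vertices. Given $W$, they can be found in polynomial time.
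\end{lemma}

\begin{proof}
By Lemma~\ref{lem:box}, $|\lambda_i(Z)|\leqslant4+\ell(26\ell+2\ell+2)\leqslant34\ell^2$. So at most $2\cdot34\ell^2\cdot173\ell=11764\,\ell^3$ vertices of $W$ are not remote.

There are $O(|V|^2)$ positions and $O(|V|^4)$ boxes. To test whether $P$ fits $s$, try all $K,K',K''$ and count the vertices of $D(s,P)$ outside $K\cup K'\cup(V\setminus K'')$.
\end{proof}

\begin{lemma}\label{lem:remote}
Every remote vertex is $k$-irrelevant in $G$.
\end{lemma}

\begin{proof}
Let $v$ be remote. We use this only through the following consequence:
\begin{equation}\label{eq:R}
\text{an $i$-interval that contains $v$ and meets $Z$ has weight more than $86\ell$.}
\end{equation}
Let $|X|\leqslant k$ and $v\notin X$, and suppose that $G'=G-X-v$ is a permutation graph. We construct a representation of $G-X$. Put $Y=(X\cap V)\cup\{v\}$ and $H'=H-Y$. Then $|Y|\leqslant\ell$, and $H'$ is an induced subgraph of both $H$ and $G'$.

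\medskip\noindent
\textbf{(1) A prime node carries almost all the weight.}
Let $C$ be a block of the restriction of $(<_1,<_2)$ to $H'$. Let $\langle C\rangle_i$ be the smallest $i$-interval containing $C$. Since $C\subseteq\langle C\rangle_i\subseteq C\cup Y$, the set $K(C)=\langle C\rangle_1\cup\langle C\rangle_2$ is a box. Call $C$ light or heavy according to $K(C)$. A light block has weight at most $6\ell$, and a heavy block has weight at least $w-7\ell$.

By Lemma~\ref{lem:block}, this applies to the strong modules of $H'$. The set $V\setminus Y$ is heavy and singletons are light. Let $M$ be a minimal heavy strong module of $H'$. Its children $M_1<_1\dots<_1M_r$ are light.

In cases (a) and (b) of Theorem~\ref{th:md}, the order $<_2$ lists the children in the same or the opposite sequence. Then every union $M_1\cup\dots\cup M_j$ is a block. The first heavy one has weight at most $12\ell<w-7\ell$, which is impossible. So case (c) holds.

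Take any representation $(\prec_1,\prec_2)$ of $G'$. In its restriction to $H'$, the set $M$ and its children are again blocks. Apply the uniqueness in Theorem~\ref{th:md} to one vertex from each child. After possibly exchanging $\prec_1$ and $\prec_2$, and possibly reversing both, the orders $\prec_i$ and $<_i$ list the children of $M$ in the same sequence, for $i=1,2$. Call such a representation of $G'$ \emph{aligned}.

\medskip\noindent
\textbf{(2) Aligned representations give positions that fit.}
Let $(\prec_1,\prec_2)$ be aligned, let $s\in S\setminus X$, and put $Q_i=\{u\in M:u\prec_i s\}$. We claim that every position $P$ with $|P_i\cap M|=|Q_i|$ for both $i$ fits $s$.

Indeed, $P_i\cap M$ and $Q_i$ are initial segments of equal size in two orders of $M$. Both orders list the children one after another in the same sequence. So these segments differ only inside one child. As $N_M(s)=Q_1\sd Q_2$, there are children $C,C'$ such that
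\[
D(s,P)\subseteq C\cup C'\cup(V\setminus M)\subseteq Y\cup K(C)\cup K(C')\cup(V\setminus K(M)).
\]
The last set is exceptional, which proves the claim. In particular, $P^s$ is defined for every $s\in S\setminus X$.

\medskip\noindent
\textbf{(3) The children cut by $v$ can be put in their original order.}
Let $C$ be a child of $M$ with $v\in\langle C\rangle_i$ for some $i$. Since $C$ is light, \eqref{eq:R} gives $C\cap Z=\varnothing$.

Let $s\in S\setminus X$ and $j\in\{1,2\}$. Suppose that $C$ meets both $P_j^s$ and its complement. As $C$ is an interval of $(V\setminus Y,<_j)$, it contains the last vertex of $P_j^s\setminus Y$. This vertex is among the last $\ell+1$ vertices of $P_j^s$, so it lies in $Z$, a contradiction. Hence $C$ is contained in $P_1^s\sd P_2^s$ or disjoint from it. Since $C$ also avoids $D(s,P^s)\subseteq Z$, the vertex $s$ is adjacent to all or none of $C$.

Thus $C$ is a module of $G'$. Remove all vertices of $C$ but one from the aligned representation. In each $\prec_j$, replace the remaining one by the whole of $C$, ordered by $<_j$. The result is still an aligned representation of $G'$, and the orders inside the other children are unchanged. We do this for every such child $C$.

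\medskip\noindent
\textbf{(4) Insertion of $v$.}
Put $L_i=\{u\in M:u<_i v\}$. By alignment and step (3), $L_i$ is an initial segment of $(M,\prec_i)$. It is not empty. Otherwise the $i$-interval from the first vertex to $v$ would avoid $M$ and have weight at most $7\ell$, contrary to \eqref{eq:R}. Symmetrically, $L_i\neq M$.

For $i=1,2$, insert $v$ in $\prec_i$ just after the $\prec_i$-last vertex of $L_i$. Let $G''$ be the graph represented. Then $G''-v=G'$. It remains to prove that $v$ has the same neighbors in $G''$ as in $G-X$.

For vertices of $M$, this holds by construction.

Let $u\in V\setminus(Y\cup M)$, and fix $m\in M$. In each of the four orders, $u$ precedes or follows all of $M$, while $v$ lies between two vertices of $M$. So $u$ compares with $v$ as it does with $m$. Hence
\[
uv\in E(G)\iff um\in E(G)\iff um\in E(G'')\iff uv\in E(G'').
\]

Finally let $s\in S\setminus X$, and put $M^*=M\cup\{v\}$. Choose a position $P$ with
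\[
|P_i\cap M^*|=|\{u\in M^*:u\prec_i s\}|\qquad(i=1,2).
\]
The vertex $v$ has the same number of predecessors in $(M^*,<_i)$ as in $(M^*,\prec_i)$. So $v\in P_i$ if and only if $v\prec_i s$. This has two consequences. First, $sv\in E(G'')$ if and only if $v\in P_1\sd P_2$. Second, $P$ fits $s$, by step (2).

Apply Lemma~\ref{lem:close} to $I_i=P_i\sd P_i^s$.
\begin{itemize}
\item Suppose that both $I_i$ have weight at most $48\ell$. A non-empty $I_i$ ends at the last vertex of $P_i^s$, or starts just after it, or starts at the first vertex of $V$. So it lies in an $i$-interval of weight at most $48\ell+1$ that meets $Z$. By \eqref{eq:R}, $v$ lies in neither $I_1$ nor $I_2$.
\item Suppose that both $V\setminus I_i$ have weight at most $86\ell$. The set $V\setminus I_i$ is the union of an initial and a final segment of $<_i$, each of which is empty or meets $Z$. By \eqref{eq:R}, $v$ lies in both $I_1$ and $I_2$.
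\end{itemize}
In both cases $v\notin I_1\sd I_2=D(s,P)\sd D(s,P^s)$. Also $v\notin D(s,P^s)$, because $v\notin Z$. Therefore $v\notin D(s,P)$. This says that $sv\in E(G)$ if and only if $v\in P_1\sd P_2$, and so $G''=G-X$.
\end{proof}

Lemmas~\ref{lem:linked}, \ref{lem:count} and \ref{lem:remote} together give the result of this section.

\begin{theorem}\label{th:irr}
Let $\ell=k+1$. Given an $n$-vertex graph $G$ and a deletion set of size at most $\ell$, one can find in time $2^{O(\ell^3)}n^{O(1)}$ either a rank-decomposition of $G$ of width at most $24000\,\ell^3+\ell+4$, or more than $k$ vertices each of which is $k$-irrelevant.
\end{theorem}

\section{Permutation graphs}\label{sec:perm}

We name graphs as in \cite{Limouzy}, and recall those with which we compute. The graph $X_2$ is a $4$-cycle with a pendant edge at three of its vertices. The following graphs are built on a path $p_0\dots p_{n+2}$.
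\begin{itemize}
\item $XF_1^n$ has one more vertex, adjacent to $p_1,\dots,p_{n+1}$.
\item $XF_5^n$ has two more vertices $a,b$, with $N(a)=\{p_0,\dots,p_{n+1}\}$ and $N(b)=\{p_1,\dots,p_{n+2}\}$.
\item $XF_6^n$ is $XF_5^n$ with the edge $ab$ added.
\end{itemize}

\begin{theorem}[Gallai \cite{Gallai}, in the notation of \cite{Limouzy}]\label{th:gallai}
The permutation graphs are the graphs that have no induced subgraph among the following and their complements: $T_2$, $X_2$, $X_3$, $X_{30},\dots,X_{34}$, $X_{36}$, the holes, and, for $n\geqslant0$, the graphs $XF_1^{2n+3}$, $XF_5^{2n+3}$, $XF_6^{2n+2}$, $XF_2^{n+1}$, $XF_3^n$, $XF_4^n$.
\end{theorem}

\begin{proposition}[Limouzy {\cite[Sections 4.1 and 4.2]{Limouzy}}]\label{prop:lim}
Each of $T_2$, $X_{31}$, $XF_2^{n+1}$, $XF_3^n$ and $XF_4^n$ has a hole as a Seidel minor. Each of the sets $\{X_2,X_3,X_{36}\}$ and $\{X_{30},X_{32},X_{33},X_{34}\}$ lies in one Seidel equivalence class.
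\end{proposition}

Let $\cL$ consist of the graphs
\[
C_5,\quad C_7,\quad XF_1^3,\quad XF_6^2,\quad C_{2n}\ (n\geqslant3),\quad XF_5^{2n+3}\ (n\geqslant0)
\]
and their complements. Let $\cL^-$ be $\cL$ without $XF_1^3$ and its complement.

For $j=0,1,2$, let $C_m^{(j)}$ be the cycle $c_0\dots c_{m-1}$ with an extra vertex $\infty$ adjacent to the $c_i$ with $i<j$. Directly from the definitions,
\begin{equation}\label{eq:cycles}
\begin{aligned}
(C_m^{(0)})_\infty&=C_m, & (C_m^{(1)})_\infty&\cong XF_1^{m-4},\\
(C_m^{(2)})_\infty&\cong XF_6^{m-5}, & (C_m)_{c_0}&\cong XF_5^{m-6}\quad(m\geqslant6).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:minimal}
$\cL\subseteq\cF_0$.
\end{lemma}

\begin{proof}
By Theorem~\ref{th:gallai}, no member of $\cL$ is a permutation graph. By \eqref{eq:cycles}, it remains to show that $F-u$ is toric for every vertex $u$, when $F$ is one of $C_5^{(0)}$, $C_7^{(j)}$, $C_{2n}^{(0)}$ and $C_{2n+9}$.

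If $u$ is on the cycle, then $F-u$ is a path with at most one extra vertex, which has at most two neighbors, consecutive on the path. This is an interval graph, so its complement has a transitive orientation. An alternating orientation of the path extends to a transitive orientation of $F-u$. Thus $F-u$ is a permutation graph.

If $u=\infty$, then $F-u$ is $C_5$, $C_7$ or an even hole. The graph $(C_5)_{c_0}$ is a path, and $(C_7)_{c_0}\cong XF_5^1$ is the inversion graph of $362514$. An even hole gives $XF_5^t$ with $t$ even. To orient this graph transitively, direct all edges at $a$ and $b$ outwards, and direct the path edges from even to odd indices. The order $a,p_0,\dots,p_{t+2},b$ orients its complement transitively.
\end{proof}

\subsection{Infinite Families}

\begin{proposition}\label{prop:inf}
Except for $XF_1^3$ and its complement, every member of the infinite families in Theorem~\ref{th:gallai} has a Seidel minor in $\cL^-$. So do $T_2$ and $X_{31}$.
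\end{proposition}

\begin{proof}
Let $m\geqslant9$ be odd. Since $C_m^{(j)}-\infty=C_m$, Proposition~\ref{prop:switch} and \eqref{eq:cycles} show that $C_m$, $XF_1^{m-4}$ and $XF_6^{m-5}$ have the Seidel minor $XF_5^{m-6}\in\cL^-$. The other holes, $XF_6^2$ and the graphs $XF_5^{2n+3}$ belong to $\cL^-$. Proposition~\ref{prop:lim} reduces the remaining graphs to holes.
\end{proof}

\subsection{Finite Families}

\begin{proposition}\label{prop:new}
Neither $XF_1^3$ nor its complement has a Seidel minor in $\cL^-$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:minimal}, a Seidel minor of $XF_1^3$ in $\cL^-$ would have seven vertices and be Seidel equivalent to it. It would therefore be $C_7$, $XF_6^2$ or the complement of one of them.

Let $\tau(G)$ be the number of triples of $G^+$ that span an odd number of edges. Switching preserves these parities, so Seidel equivalent graphs have the same $\tau$. The cycle $C_7$ has $21$ odd triples. The graphs $C_7$, $XF_1^3$ and $XF_6^2$ have $7$, $9$ and $13$ edges. By \eqref{eq:cycles}, their values of $\tau$ are $28$, $30$ and $34$. Complementation replaces $\tau$ by $56-\tau$, and $30\notin\{22,28,34\}$.
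\end{proof}

\begin{proposition}\label{prop:fin}
The graphs $X_2,X_3,X_{36}$ are Seidel equivalent to $\overline{XF_6^2}$. The graphs $X_{30},X_{32},X_{33},X_{34}$ are Seidel equivalent to $XF_1^3$ or to its complement.
\end{proposition}

\begin{proof}
The complement of $(C_7^{(2)})_{c_0}$ is the cycle $c_1c_2c_5c_6$ with pendant edges $c_2c_4$, $c_5c_3$ and $c_6\infty$. This is $X_2$, so the first assertion follows from Proposition~\ref{prop:lim}.

The complement $J$ of $(C_7^{(1)})_{c_0}$ is the same graph with the edge $c_1\infty$ added. It is Seidel equivalent to $\overline{XF_1^3}$. By Lemma~\ref{lem:minimal} it is a minimal non-permutation graph, so it occurs in Theorem~\ref{th:gallai}. It has $8$ edges, so it is neither $XF_1^3$ nor $\overline{XF_1^3}$. By Proposition~\ref{prop:new} it has no Seidel minor in $\cL^-$. Proposition~\ref{prop:inf} and the first assertion now leave only $X_{30},X_{32},X_{33},X_{34}$ and their complements. We conclude by Proposition~\ref{prop:lim}.
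\end{proof}

\begin{rem}\label{rem:amend}
The list in the abstract and introduction of the arXiv version of \cite{Limouzy} omits $XF_1^3$ and its complement. Proposition~\ref{prop:new} shows that they are needed. The condition $n\geqslant6$ on $C_{2n}$ printed there should read $2n\geqslant6$.
\end{rem}

\subsection{Folding}

\begin{definition}[Folding]
Let $y,z$ be non-adjacent neighbors of a vertex $x$, and suppose that every other neighbor of $x$ is adjacent to both $y$ and $z$. The \emph{folding} of $yxz$ contracts the edges $xy$ and $xz$.
\end{definition}

When $x$ has degree two, this is a $t$-contraction in the sense of Gerards and Shepherd \cite{GS}. We allow further neighbors in order to shorten the graphs $XF_5^n$.

\begin{lemma}\label{lem:fold}
Folding preserves permutation graphs.
\end{lemma}

\begin{proof}
After possibly exchanging $y$ with $z$, and the two orders, we have $x<_1y<_1z$ and $y<_2z<_2x$. Give the new vertex $t$ the place of $z$ in $<_1$ and the place of $y$ in $<_2$. We check that each other vertex $u$ becomes adjacent to $t$ exactly when it was adjacent to $y$ or $z$.

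If $u$ precedes $x$ in both orders, both conditions say $y<_2u$. If $u$ follows $x$ in both orders, both say $u<_1z$. Otherwise $u$ is adjacent to $x$, hence to $y$ and $z$. Then $u$ precedes $y$ and $z$ in one order and follows them in the other, so it is adjacent to $t$.
\end{proof}

\subsection{Main Theorem}

We use three standard facts on monadic second-order (MSO) logic, in which one quantifies over vertices and sets of vertices. A \emph{VR grammar} is a finite context-free grammar over the operations that define clique-width \cite{CE}.
\begin{enumerate}
\item[(L1)] A rank-decomposition of width $r$ can be turned into a clique-width expression with fewer than $2^{r+1}$ labels in time $g(r)n^{O(1)}$, with $g$ computable \cite{OS}.
\item[(L2)] From an integer $c$ and an MSO sentence, one can compute a VR grammar that generates exactly the graphs of clique-width at most $c$ satisfying the sentence (the Filtering Theorem of \cite{CE}).
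\item[(L3)] Given an expression with $c$ labels and an MSO formula $\varphi(X)$, a smallest set $X$ satisfying $\varphi$ can be found in time $g(c,\varphi)n^{O(1)}$, with $g$ computable \cite{CMR}.
\end{enumerate}

\begin{theorem}[Main Theorem]\label{th:main}
Let $k\geqslant0$. A graph belongs to $\cP_k$ if and only if it has no Seidel minor in $\cF_k$, and the following hold.
\begin{enumerate}
\item[(i)] $\cF_0$ is the set of graphs Seidel equivalent to a member of $\cL$.
\item[(ii)] A graph is a permutation graph if and only if none of the five graphs $C_5$, $C_6$, $XF_1^3$, $XF_6^2$, $XF_5^3$ can be obtained from it by vertex deletions, Seidel complementations, complementations and foldings.
\item[(iii)] Every graph in $\cF_k$ has rank-width at most $25000(k+1)^3$. So does every minimal forbidden induced subgraph of $\cA_k$.
\item[(iv)] For all large $k$, some graph in $\cF_k$ has rank-width at least $k/4$.
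\item[(v)] A VR grammar that generates exactly $\cF_k$ can be computed from $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
The opening assertion was noted in Section~\ref{sec:def}.

(i) By Theorem~\ref{th:gallai} and Propositions~\ref{prop:inf} and \ref{prop:fin}, every non-permutation graph has a Seidel minor in $\cL$. Now apply Lemma~\ref{lem:minimal}.

(ii) The four operations preserve permutation graphs, and the five graphs are not permutation graphs. Conversely, folding turns $C_m$ into $C_{m-2}$ for $m\geqslant7$. Folding $p_1p_2p_3$ turns $XF_5^n$ into $XF_5^{n-2}$ for $n\geqslant5$. So every member of $\cL$ reduces to one of the five graphs, and we apply (i).

(iii) A minimal forbidden induced subgraph of $\cA_k$ has a deletion set of size $k+1$ and no $k$-irrelevant vertex. Theorem~\ref{th:irr} bounds its rank-width.

Now let $G\in\cF_k$ and $F=G^+$. By \eqref{eq:Pk} and minimality, for each $v\in V(F)$ there is a set $Y_v\subseteq V(F)\setminus\{v\}$ of size at most $k$ such that $F-v-Y_v$ is toric. By averaging, some $z\in V(F)$ lies in at most $k$ of these sets.

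The graph $F_z$ is Seidel equivalent to $G$, so it is not in $\cA_k$. Let $v$ be a vertex of $F_z$ with $z\notin Y_v$. Then $Y_v\cup\{v\}$ is a deletion set of $F_z$, while $Y_v$ is not. Such a $v$ exists, because $F_z$ has more than $k$ vertices. Hence $F_z$ has a deletion set of size at most $k+1$, and at most $k$ of its vertices are $k$-irrelevant. Theorem~\ref{th:irr} bounds the rank-width of $F_z$. That of $G$ is larger by at most $2$.

(iv) Put $m=\lceil k/10\rceil$ and $n=k+m$, and let $G$ be a uniformly random graph on $n$ vertices. With probability tending to $1$, its rank-width is at least $n/3-O(1)$ \cite{LLO}. If $G\in\cP_k$, then by \eqref{eq:Pk} it has a toric induced subgraph on $m$ vertices. There are at most $2^m(m!)^2$ toric graphs on a given set of $m$ vertices. So
\[
\Pr(G\in\cP_k)\leqslant2^{n+m}(m!)^2\,2^{-\binom m2}\longrightarrow0 .
\]
Fix $G\notin\cP_k$ of rank-width at least $n/3-O(1)$, and take a Seidel minor of it in $\cF_k$. This minor has more than $k$ vertices, so it arises from $G$ or some $G*v$ by deleting fewer than $m$ vertices. Its rank-width is at least $n/3-m-O(1)=4k/15-O(1)$.

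(v) Membership in $\cL$ is MSO-definable. Indeed, paths and cycles are defined by degrees and connectivity, and their parity by a proper $2$-coloring. Adjacency in $G*v$ is given by a quantifier-free formula with parameter $v$. By (i) and Proposition~\ref{prop:switch}, being a permutation graph is therefore MSO-definable. (This is known; see \cite{Courcelle} for comparability graphs.)

A graph $G$ is in $\cP_k$ if and only if $G$ or some $G*v$ is in $\cA_k$. It is in $\cF_k$ if and only if it is not in $\cP_k$ while all the graphs $G-u$ and $(G*v)-u$ are. So an MSO sentence defining $\cF_k$ can be computed from $k$. Now apply (iii), (L1) and (L2).
\end{proof}

\section{Distance to permutation graphs}\label{sec:alg}

\begin{theorem}\label{th:fpt}
There are a computable function $f$ and an algorithm that, given an $n$-vertex graph $G$ and an integer $k$, finds a deletion set of size at most $k$ or reports that none exists, in time $f(k)n^{O(1)}$. Membership in $\cP_k$ can also be decided in time $f(k)n^{O(1)}$. The exponents do not depend on $k$.
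\end{theorem}

\begin{proof}
Suppose first that a deletion set $S$ of size at most $k+1$ is given. Apply Theorem~\ref{th:irr}. If it returns $k$-irrelevant vertices, delete one of them, say $v$, and repeat with $G-v$ and $S\setminus\{v\}$. This is safe: if $G\in\cA_k$ then $G-v\in\cA_k$, and every deletion set of $G-v$ of size at most $k$ is a deletion set of $G$.

After at most $n$ rounds we obtain a rank-decomposition of width $O((k+1)^3)$ of the remaining graph. Being a deletion set is MSO-definable, as shown in the proof of Theorem~\ref{th:main}(v). By (L1) and (L3), we find a smallest deletion set of the remaining graph. If it has at most $k$ vertices, it is a deletion set of $G$. Otherwise $G\notin\cA_k$.

The set $S$ is supplied by iterative compression \cite{RSV}. Number the vertices $v_1,\dots,v_n$, and put $G_i=G[\{v_1,\dots,v_i\}]$. If $X$ is a deletion set of $G_{i-1}$ of size at most $k$, run the procedure above on $G_i$ with $S=X\cup\{v_i\}$. If some $G_i$ is not in $\cA_k$, neither is $G$.

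To decide membership in $\cP_k$, run the algorithm on $G$ and on the $n$ graphs $G*v$.
\end{proof}

\section{Conclusion and Perspectives}

With folding and complementation, permutation graphs have a Kuratowski-type theorem with five obstructions. For Seidel minors alone, the obstructions of every class $\cP_k$ have bounded rank-width and a computable finite description.

Several questions remain. The largest rank-width in $\cF_k$ lies between $\Omega(k)$ and $O(k^3)$; what is its order? For $k\geqslant1$ we obtain a grammar and not an explicit list. Does folding reduce each $\cF_k$ to finitely many graphs? The function $f$ in Theorem~\ref{th:fpt} comes from (L3) and is very large, so a direct dynamic program would be of interest. Finally, our argument does not settle vertex deletion to comparability graphs or to circle graphs.

\end{document}
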